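\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{que}[theorem]{Question}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RE}{Re}

\newcommand{\NM}{\vartriangleleft}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}\par\medskip}

\begin{document}

\title{Linear limits and normal subgroups of odd order in monomial groups}
\author{Claude}
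\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a normal subgroup of an $M$-group $G$, and let $\theta$ be an irreducible character of $N$.
Loukaki asked whether the triple $(G,N,\theta)$ has a nilpotent linear limit, which would force $\theta$ to be monomial.
She proved that it does when $G$ has odd order $p^aq^b$, and when $N$ has odd order and Fitting height at most two.
In this paper we show that the answer is negative for normal subgroups of odd order, by constructing an example in which $N$ has order $5^ap^b$ and Fitting height three.
On the other hand, we prove that every subnormal subgroup of odd order and Fitting height at most three in an arbitrary $M$-group is an $M$-group.
\end{abstract}

\maketitle

\section{Introduction}
A finite group is an {\bf $M$-group} if each of its irreducible complex characters is monomial, that is, induced from a linear character of a subgroup.
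Dornhoff \cite{Do1967} and Seitz \cite{S1969} showed that normal Hall subgroups of $M$-groups are $M$-groups, and this led to the following problem.

\begin{que}[Dornhoff, Seitz]\label{Q1}
Let $N$ be a normal subgroup of an $M$-group $G$. Is $N$ an $M$-group?
\end{que}

Dade \cite{D1973} and van der Waall \cite{W1974} found a counterexample in which $|N|$ is even, but the question is still open when $|N|$ is odd.
The main tool for studying it has been the Clifford correspondence for linear characters of normal subgroups, which preserves monomiality.
If $\theta\in\Irr(N)$ and we apply this correspondence inside $N$ for as long as possible, then we arrive at a triple $(G_1,N_1,\theta_1)$ with $(\theta_1)^N=\theta$, called a {\bf linear limit} of $(G,N,\theta)$ (see \cite{DL2004} or Section 2 below).
We say that the limit is {\bf nilpotent} if $N_1/\ker\theta_1$ is nilpotent, and in that case $\theta$ is clearly monomial.
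The following stronger form of Question \ref{Q1} is Question 2 of \cite{L2004a}.

\begin{que}[Loukaki]\label{Q2}
Let $N$ be a normal subgroup of an $M$-group $G$, and let $\theta\in\Irr(N)$.
Does $(G,N,\theta)$ have a nilpotent linear limit?
\end{que}

Because of the example of Dade and van der Waall, the case of interest is again that in which $|N|$ is odd.
Loukaki obtained two positive results in this case. The first is proved in \cite{L2004c}, and the second is contained in Theorem C of \cite{L2004a}.

\begin{theorem}[Loukaki]\label{Lou}
Let $N$ be a normal subgroup of an $M$-group $G$, and assume one of the following.

{\rm (a)} $|G|=p^aq^b$ for odd primes $p$ and $q$.

{\rm (b)} $N$ has odd order and Fitting height at most $2$.\\
Then $(G,N,\theta)$ has a nilpotent linear limit for every $\theta\in\Irr(N)$.
\end{theorem}

Our first main result answers Question \ref{Q2} in the negative for normal subgroups of odd order.
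It also shows that both parts of Theorem \ref{Lou} are best possible: the hypothesis in (a) cannot be moved from $G$ to $N$, and the bound in (b) cannot be raised to $3$.

\begin{thmA}
For infinitely many primes $p$, there exist an $M$-group $G$, a normal subgroup $N$ of $G$ and a character $\theta\in\Irr(N)$ such that the following hold.

{\rm (a)} $N$ has odd order $5^ap^b$ and Fitting height $3$, and $|G:N|=80$.

{\rm (b)} No linear limit of $(G,N,\theta)$ is nilpotent.
\end{thmA}

Thus Question \ref{Q1} cannot be reached through Question \ref{Q2} once $N$ has Fitting height $3$ and $G$ is arbitrary.
Nevertheless, it has a positive answer there.
Recently, Huang and Hua \cite{HH2026} proved that normal subgroups of an $M$-group $G$ are $M$-groups if $G$ itself has odd order and Fitting height at most $3$.
By combining their method with Theorem \ref{Lou}(b), we can remove all assumptions on $G$ other than monomiality.
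As usual, $F(N)$ is the Fitting subgroup of $N$, and $F_2(N)/F(N)=F(N/F(N))$.

\begin{thmA}
Let $N$ be a normal subgroup of odd order of an $M$-group $G$, and let $\theta\in\Irr(N)$.
If $N/F_2(N)$ is $p$-nilpotent for every prime $p$ dividing $\theta(1)$, then $\theta$ is monomial.
\end{thmA}

This should be compared with Theorem 3.4 of \cite{HH2026}, where $|G|$ is odd and a similar condition is imposed on $G/F_2(G)$.
The following consequence involves only the structure of the subgroup.

\begin{corA}
In an arbitrary $M$-group, every subnormal subgroup of odd order and Fitting height at most $3$ is an $M$-group.
\end{corA}

In particular, the group $N$ of Theorem A is an $M$-group, and so Questions \ref{Q1} and \ref{Q2} have opposite answers for normal subgroups of odd order and Fitting height $3$.
We do not settle Question \ref{Q1} for all $N$ of odd order, and our example does not decide Question \ref{Q2} when $G$ itself has odd order.

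Let us say a few words about the proofs.
The heart of Theorem A is a symplectic module for $D_{10}\times Q_8$ which is not hyperbolic, although every proper subgroup stabilizes a maximal isotropic subspace of each coordinate subspace that it leaves invariant (see Theorem \ref{module}).
We then build a $5$-group whose characters can detect this obstruction only if they are nontrivial on a certain central subgroup of order $5$, and we arrange that all the characters of $G$ lying over them are induced from subgroups on which the obstruction disappears.
Two of the devices involved, a central product of two copies of an extraspecial group and an element whose power acts by Jordan blocks, also occur in the example in Section 4 of \cite{HH2026}.
For Theorem B we use Proposition 3.2 of \cite{HH2026}, and our Lemmas \ref{replace} and \ref{test} adapt Proposition 3.3 and Lemma 2.3 of that paper to an ambient group of arbitrary order.
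The idea of replacing a character by an extendible one with the same stabilizer is due to Loukaki \cite{L2004a}.

All groups in this paper are finite, and our notation follows \cite{I1976,I2018}.

\section{Preliminaries}
In this section, we collect the definitions and known results that we need.
If $B\NM G$, $\lambda\in\Irr(B)$ and $\chi\in\Irr(G|\lambda)$, we write $G_\lambda$ for the stabilizer of $\lambda$ and $\chi_\lambda\in\Irr(G_\lambda|\lambda)$ for the Clifford correspondent of $\chi$.
We use without comment the facts that $M$-groups are solvable, and that a group having an abelian normal subgroup with supersolvable quotient is an $M$-group (see Chapters 5 and 6 of \cite{I1976}).

\medskip
\noindent{\bf 2.1 \ Symplectic modules}

A {\bf symplectic module} for a group $A$ is a finite-dimensional module $V$ over a field, with a nondegenerate $A$-invariant alternating form.
It is {\bf hyperbolic} if $\Lambda=\Lambda^\perp$ for some submodule $\Lambda$.
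The next result follows by applying Theorem A of \cite{L2004b} to a Hall $p'$-subgroup and then Theorem 3.2 of \cite{D1981}.

\begin{lem}[Dade, Loukaki]\label{cyclic}
Let $V$ be a symplectic $\FF_pA$-module, where $p$ and $|A|$ are odd.
If $V$ is hyperbolic for every cyclic $p'$-subgroup of $A$, then $V$ is hyperbolic for $A$.
\end{lem}

\medskip
\noindent{\bf 2.2 \ Linear limits}

Let $N\NM G$ and $\theta\in\Irr(N)$.
A {\bf direct linear reduction} of $(G,N,\theta)$ is a triple $(G_\lambda,N_\lambda,\theta_\lambda)$, where $\lambda$ is a linear constituent of $\theta_B$ for some $B\NM G$ with $B\le N$.
A {\bf linear limit} of $(G,N,\theta)$ is a triple $(G_1,N_1,\theta_1)$ that is obtained by a sequence of such steps and has no direct linear reduction other than itself.
By the Frattini argument at each step, we have
\begin{equation}\label{frattini}
N_1=G_1\cap N,\qquad (\theta_1)^N=\theta\qquad\text{and}\qquad G_\theta=(G_1)_{\theta_1}N.
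\end{equation}
Also, if $N\le X\le G$, then induction is a bijection $\Irr(X\cap G_1|\theta_1)\to\Irr(X|\theta)$, and it is a composite of Clifford correspondences for linear characters.
(In \cite{L2004a}, nilpotency is required of $N_1$ modulo the core of $\ker\theta_1$ in $G_1$. This is clearly equivalent to our definition.)

\begin{lem}[Section 3 of \cite{L2004a}]\label{limit}
Let $(G_1,N_1,\theta_1)$ be a nilpotent linear limit. Then $\theta_1$ is invariant in $G_1$.
After factoring out $\ker\theta_1$, the center $Z$ of $N_1$ is cyclic and central in $G_1$, the character $\theta_1$ is fully ramified over a faithful linear character of $Z$, and each Sylow $p$-subgroup of $N_1/Z$ is a symplectic $\FF_pG_1$-module with respect to the commutator form.
\end{lem}

\medskip
\noindent{\bf 2.3 \ Monomial characters}

The following is the main theorem of \cite{D1981}.

\begin{lem}[Dade]\label{dade}
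Let $G$ be $p$-solvable with $p$ odd, and let $\chi\in\Irr(G)$ be monomial of $p$-power degree.
If $R\NM G$, then every irreducible constituent of $\chi_R$ is monomial.
\end{lem}

We say that $\chi\in\Irr(G)$ is {\bf $p$-monomial} if it is induced from a character of $p'$-degree of some subgroup.
The next lemma is a variant of Problem 6.11 of \cite{I1976}.

\begin{lem}\label{clifford}
Let $B\NM G$ and $\lambda\in\Irr(B)$, and assume that either $\lambda$ is linear or $B$ is a $p'$-group.
If $\chi\in\Irr(G|\lambda)$ is $p$-monomial, then $\chi_\lambda$ is induced from a character of $p'$-degree of a subgroup containing $B$.
\end{lem}
\begin{proof}
Write $\chi=\eta^G$, where $\eta\in\Irr(H)$ has $p'$-degree.
We may assume that $\eta_{H\cap B}$ is homogeneous and, after conjugation, that $\eta^{HB}$ lies over $\lambda$.
The Clifford correspondent $\xi$ of $\eta^{HB}$ over $\lambda$ induces $\chi_\lambda$, so it suffices to show that $p\nmid\xi(1)$.
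This is clear if $B$ is a $p'$-group.
If $\lambda$ is linear, then $B'\le\ker\chi$, and we may assume that $B$ is abelian.
Then $\eta_{H\cap B}=\eta(1)\mu$ with $\mu$ linear, and $(\eta^{HB})_B=\eta(1)\mu^B$. Hence $\xi(1)=\eta(1)$.
\end{proof}

Suppose that a $p'$-group $A$ acts on a $p$-group $S$ and fixes $\delta\in\Irr(S)$.
We call $\delta$ {\bf $A$-monomial} if it is induced from an $A$-invariant linear character of an $A$-invariant subgroup of $S$.
Since every subgroup of $p$-power index in $S\rtimes A$ contains a conjugate of $A$, this holds if and only if the extensions of $\delta$ to $S\rtimes A$ are monomial.

\begin{lem}\label{A-mon}
In this situation, assume that $p$ and $|A|$ are odd.
If $\delta$ is $\gen a$-monomial for every $a\in A$, then $\delta$ is $A$-monomial.
\end{lem}
\begin{proof}
We use induction on $|S|$, and we may assume that $\delta$ is faithful.
Suppose that $S$ has a noncentral $A$-invariant abelian normal subgroup $B$.
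By Glauberman's lemma, $\delta_B$ has an $A$-invariant linear constituent $\lambda$, and $S_\lambda<S$.
Lemma \ref{clifford}, applied in $S\rtimes\gen a$, shows that $\delta_\lambda$ is $\gen a$-monomial for each $a\in A$, and the result follows by induction.
Otherwise, every characteristic abelian subgroup of $S$ is central and cyclic.
By P. Hall's theorem, $S/Z(S)$ is then a symplectic $\FF_pA$-module, and $\delta$ is fully ramified over $Z(S)$.
For $A_0\le A$, it follows that $\delta$ is $A_0$-monomial exactly when this module is hyperbolic for $A_0$. Now Lemma \ref{cyclic} applies.
\end{proof}

\medskip
\noindent{\bf 2.4 \ The Glauberman correspondence}

If a solvable group $J$ acts coprimely on a group $K$ and fixes $\beta\in\Irr(K)$, we write $\beta^{(J)}\in\Irr(C_K(J))$ for the Glauberman correspondent of $\beta$ (see Chapter 13 of \cite{I1976}).
For the next result see \cite{D1980,P1986}. The essential case, where $|J|$ is a prime power, is also proved in \cite{T2008}.

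\begin{lem}[Dade, Puig]\label{above}
Let $K$ and $KJ$ be normal subgroups of a solvable group $\Gamma$, where $(|K|,|J|)=1$, and let $\beta\in\Irr(K)$ be invariant in $\Gamma$.
Then $\beta$ extends to $\Gamma$ if and only if $\beta^{(J)}$ extends to $N_\Gamma(J)$.
\end{lem}

Finally, we state the special case of Proposition 3.2 of \cite{HH2026} that we need.

\begin{lem}[Huang-Hua]\label{HH}
Let $p$ and $q$ be distinct odd primes, and let $\gen x$ be a $p'$-group of odd order acting on a $p$-group $P$.
Suppose that $P\rtimes\gen x$ acts on a $q$-group $K$, and let $u$ be the $q'$-part of $x$.
If some $u$-invariant member of $\Irr(K)$ has trivial stabilizer in $P$, then there exists an $x$-invariant $\beta\in\Irr(K)$ such that $P_\beta=1$, and $\beta^{(\gen u)}$ is linear and trivial on $C_K(P\gen u)$.
\end{lem}

\section{A symplectic module of dimension twenty}
For a commutative ring $R$, let $\HH_R$ be the algebra of Hamilton quaternions over $R$, with basis $1,\mathbf i,\mathbf j,\mathbf k$.
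Let $V_R=(\HH_R)^5$, with coordinates indexed by $\ZZ/5\ZZ$.
The quaternion group $Q=\gen{\mathbf i,\mathbf j}$ acts on $V_R$ by left multiplication, and the dihedral group $D=\gen{c,s}$ of order $10$ acts by permuting the coordinates, where $c\colon m\mapsto m+1$ and $s\colon m\mapsto -m$. We write
$$Y=D\times Q.$$
The $Y$-orbit $\Omega$ of $e=(1,0,0,0,0)$ consists of the twenty standard basis vectors and their negatives, and the stabilizer of $e$ is $\gen s$.
A {\bf coordinate subspace} is the span of a subset of $\Omega$.

The symmetric form $(v,w)=\sum_m\RE(v_m\overline{w_m})$ is $Y$-invariant.
Let $r_h$ denote right multiplication by the quaternion $h$, and put
$$\alpha=r_{\mathbf i}+(c+c^{-1})r_{\mathbf j}\qquad\text{and}\qquad \gen{v,w}=(\alpha v,w).$$
The operator $\alpha$ commutes with $Y$ and is skew-adjoint for $(\ ,\ )$, so $\gen{\ ,\ }$ is a $Y$-invariant alternating form.
Unless we say otherwise, perpendicular spaces and adjoints are taken with respect to $\gen{\ ,\ }$.

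\begin{defn}
Let $R$ be a field and $A\le Y$. An $A$-submodule $\Sigma$ of $V_R$ is {\bf $A$-split} if it has an $A$-submodule $\Lambda$ with $\Lambda^\perp\cap\Sigma=\Lambda$.
\end{defn}

We will often use the following observation, valid in characteristic different from $2$.
If a symplectic $A$-module has a skew-adjoint endomorphism $\tau$ that commutes with $A$, and if $\tau^2$ is the square of a nonzero scalar, then the two eigenspaces of $\tau$ are isotropic submodules, and so the module is hyperbolic.

\begin{lem}\label{primes}
There are infinitely many primes $p\equiv 9\pmod{20}$ such that, for every nonabelian $2$-subgroup $A$ of $Y$, every $A$-invariant coordinate subspace of $V_{\FF_p}$ is $A$-split.
\end{lem}
\begin{proof}
Fix $A$ and an $A$-invariant subset of $\Omega$, and write $\Sigma_R$ for its span in $V_R$.
The group $A$ is the direct product of a quaternion group, whose involution acts as $-1$, and a group of order at most $2$.
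Thus each irreducible constituent of the $\QQ A$-module $V_\QQ$ can be identified with $\HH_\QQ$, in such a way that the image of $A$ is the group of left multiplications by $Q$.

Let $\Lambda_0$ be maximal among the isotropic $A$-submodules of $\Sigma_\QQ$.
Then $(\Lambda_0^\perp\cap\Sigma_\QQ)/\Lambda_0$ has no nonzero isotropic submodule, so it is an orthogonal sum of nondegenerate irreducible submodules.
On each of them the form is $\RE(vh\overline w)$ for some nonzero pure quaternion $h$.
Here $r_h$ is skew-adjoint, commutes with $A$, and has square $h^2\in\QQ^\times$.
Hence $\Sigma_F$ is $A$-split for every field $F$ of characteristic zero in which all these numbers $h^2$ are squares.

Since there are only finitely many choices for $A$ and for the subset, there is a positive integer $d$ such that $\Sigma_F$ is $A$-split in all cases, provided that $-1$ and all prime divisors of $d$ are squares in $F$.
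By Dirichlet's theorem, infinitely many primes $p$ satisfy $p\equiv1\pmod 8$, $p\equiv-1\pmod5$, and $p\equiv1\pmod\ell$ for all odd primes $\ell\ne5$ dividing $d$.
By quadratic reciprocity, we can take $F=\QQ_p$ for any of these.
We discard the finitely many $p$ for which the Gram matrix of some subset of $\Omega$ has smaller rank modulo $p$ than over $\QQ$.

Now let $\Lambda$ be an $A$-invariant maximal isotropic subspace of $\Sigma_{\QQ_p}$.
Then $\Lambda\cap\Sigma_{\ZZ_p}$ is a direct summand of the $\ZZ_p$-module $\Sigma_{\ZZ_p}$, so its image in $\Sigma_{\FF_p}$ is an isotropic $A$-submodule of dimension $\dim\Lambda$.
The rank of the form is unchanged, and therefore this image is a maximal isotropic subspace, as required.
\end{proof}

From now until the end of Section 4, we fix a prime $p$ as in Lemma \ref{primes}, and we write $V=V_{\FF_p}$ and $U=[V,c]$.
Note that $-1$ and $5$ are squares in $\FF_p$.

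\begin{theorem}\label{module}
The form $\gen{\ ,\ }$ is nondegenerate on $V=C_V(c)\perp U$, and the following hold.

{\rm (a)} $U$ is not hyperbolic for $Y$.

{\rm (b)} If $A<Y$, then every $A$-invariant coordinate subspace $\Sigma$ of $V$ is $A$-split.
\end{theorem}
\begin{proof}
Write $t=c+c^{-1}$ and $\kappa=c^3-c^{-3}$. Then $\kappa^2=t-2$, and $\alpha^2=-1-t^2$ since $r_{\mathbf i}$ and $r_{\mathbf j}$ anticommute.
On $C_V(c)$ we have $\alpha^2=-5$. On $U$ we have $t^2+t=1$, so $\alpha^2=\kappa^2$, and $\kappa$ is invertible there.
Thus $\alpha$ is invertible and the form is nondegenerate.

For (a), observe that $U$ is the sum of two eigenspaces of $t$, which are orthogonal for both forms. Let $U_1$ be one of them.
Then $U_1=U_0\otimes\HH_{\FF_p}$, where $U_0$ is an absolutely irreducible $D$-module of dimension $2$.
If $U$ is hyperbolic for $Y$, then $U_1$ has an isotropic $Y$-submodule $\Lambda$ of dimension $4$.
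We must have $\Lambda=U_0\otimes I$, where $I$ is a minimal left ideal of $\HH_{\FF_p}\cong M_2(\FF_p)$.
All elements of $I$ have norm zero, so $\Lambda$ is its own perpendicular space in $U_1$ for the symmetric form $(\ ,\ )$.
As $(\alpha\Lambda,\Lambda)=0$, we obtain $\alpha\Lambda\subseteq\Lambda$.
But $\Lambda$ is absolutely irreducible, so $\alpha$ acts on it as a scalar, and since $\kappa^2=\alpha^2$, the eigenvalues of $\kappa$ on $\Lambda$ lie in $\FF_p$.
These eigenvalues have the form $\omega-\omega^{-1}$, where $\omega$ is a primitive fifth root of unity. This is a contradiction because $\omega^p=\omega^{-1}$.

To prove (b), suppose first that $\Sigma$ is invariant under a subgroup $A_1\ge A$ of $Y$ such that no irreducible $\FF_pA_1$-module has a nonzero invariant alternating form.
If $\Lambda$ is maximal among the isotropic $A_1$-submodules of $\Sigma$, then $(\Lambda^\perp\cap\Sigma)/\Lambda$ can have no irreducible submodule, and so $\Sigma$ is $A$-split.
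This applies with $A_1=A$ if $A$ is an abelian $2$-group, since then its exponent divides $4$ and $p\equiv1\pmod4$.
In view of Lemma \ref{primes}, we may therefore assume that $c\in A$.

Now $\Sigma=(\Sigma_0)^5$ for some subspace $\Sigma_0$ of $\HH_{\FF_p}$, so $\Sigma$ is invariant under $D$.
Hence it is invariant under $A_1=D\times Q_0$, where $Q_0$ is the projection of $A$ to $Q$.
If $Q_0$ is cyclic, then $\FF_p$ is a splitting field for $A_1$ and every self-dual irreducible $\FF_pA_1$-module has a nonzero invariant symmetric form, so the previous paragraph applies again.

We are left with the case where $Q_0=Q$, and then we may assume that $\Sigma=V$.
The module $C_V(c)$ is hyperbolic even for $Y$, as we see by taking $\tau=\alpha$.
On $U$, consider $\sigma=\alpha\kappa^{-1}$.
Since $\alpha$ and $\kappa$ are commuting skew-adjoint operators, $\sigma$ is self-adjoint.
Also $\sigma^2=1$, and $\sigma$ commutes with $\gen c\times Q$ and anticommutes with $s$.
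As $A<Y$, there is a homomorphism $\epsilon\colon Q\to\gen s$ such that $A=\gen c\{g\epsilon(g)\mid g\in Q\}$.

If $\epsilon$ is trivial, let $\tau=\sigma r_{\mathbf k}$.
The operator $r_{\mathbf k}$ anticommutes with $\alpha$, so it is self-adjoint and anticommutes with $\sigma$.
Thus $\tau$ is skew-adjoint, $\tau^2=1$, and $\tau$ commutes with $A$.
If $\epsilon$ is nontrivial, let $\tau=\sigma u$, where $u$ generates $\ker\epsilon$.
Since $u$ is an isometry with $u^2=-1$, we see that $\tau$ is skew-adjoint and $\tau^2=-1$.
Moreover, $\tau$ commutes with $c$ and $u$, and for $g\in Q\setminus\gen u$ it commutes with $gs$, because both $\sigma$ and $u$ anticommute with $gs$.
In both cases $U$ is hyperbolic for $A$, and the proof is complete.
\end{proof}

\section{Proof of Theorem A}
We begin with the construction of $G$. Let
$$E=\gen{x,y,z\mid x^{25}=y^5=z^5=1,\ [x,y]=z,\ [x,z]=[y,z]=1},$$
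a group of order $5^4$. Let $s$ act on $E$ by inverting $x$ and $y$ and fixing $z$, and put
$$X=(E\rtimes\gen s)\times Q\qquad\text{and}\qquad Z=\gen z.$$
Then $X$ is supersolvable, and there is an epimorphism $\pi\colon X\to Y$ with kernel $\gen{x^5,y,z}$ that sends $x$ to $c$ and is the identity on $\gen s\times Q$.

Let $P$ be the extraspecial group with underlying set $V\times V\times\FF_p$ and multiplication
$$(v,v',a)(w,w',b)=\bigl(v+w,\ v'+w',\ a+b+\tfrac12\gen{v,w}-\tfrac12\gen{v',w'}\bigr).$$
The group $X$ acts on $P$ through its action on the two copies of $V$. We set $\Gamma=P\rtimes X$, and we view $\pi$ as a homomorphism on $\Gamma$ that is trivial on $P$.
For a subspace $\Sigma$ of $V$, write
$$P_\Sigma=\{(v,v',a)\in P\mid v'\in\Sigma^\perp\}.$$

Next, let $\mathbb K$ be a finite field of characteristic $5$ that contains an element $\varepsilon$ of multiplicative order $p$.
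For $\omega\in\Omega$, define $\nu_\omega\colon P\to\mathbb K^\times$ by $\nu_\omega(v,v',a)=\varepsilon^{\gen{\omega,v'}}$.
The stabilizer of $e$ in $X$ is $X_e=\gen{x^5,y,z,s}$, and $X_e/\gen{y,z}$ is dihedral of order $10$.
We make $W_e=\mathbb Kf_0\oplus\mathbb Kf_1$ into a $\mathbb K[PX_e]$-module by letting $P$ act through the scalars $\nu_e$, letting $y$ and $z$ act trivially, and setting
$$x^5\colon\ f_0\mapsto f_0,\quad f_1\mapsto f_0+f_1,\qquad\qquad s\colon\ f_0\mapsto-f_0,\quad f_1\mapsto f_1.$$
Then $T_e=\mathbb Kf_0$ is a submodule. Inducing to $\Gamma$, we obtain modules
$$T=\bigoplus_{\omega\in\Omega}T_\omega\ \le\ W=\bigoplus_{\omega\in\Omega}W_\omega,$$
where $P$ acts on $W_\omega$ through $\nu_\omega$, and $\gen{y,z}$ acts trivially on $W$.
An element of $W/T$ or of $W\times\Irr(T)$ has one component for each $\omega\in\Omega$, and its {\bf support} is the set of those $\omega$ for which this component is nontrivial.
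The stabilizer of such an element in $P$ is $P_\Sigma$, where $\Sigma$ is the coordinate subspace spanned by its support.

Finally, let $B=\Hom(W,Z)\times Z$, viewed as the group of affine maps from $W$ to $Z$.
The semidirect product $T\Gamma$ acts on $W$ by affine transformations, with $T$ acting by translations, and so it acts on $B$.
The group of constant maps and the subgroup $Z$ of $\Gamma$ are both central in $B\rtimes T\Gamma$, and we define $G$ to be the quotient in which they are identified.
Thus
$$G=BT\Gamma,\qquad B\NM G\qquad\text{and}\qquad B\cap T\Gamma=Z.$$

Every linear character of $B$ that is nontrivial on $Z$ has the form $\lambda\colon f\mapsto\zeta(f(w))$ for a unique $w\in W$ and a unique nontrivial $\zeta\in\Irr(Z)$.
Its stabilizer in $G$ is $\ker\lambda\rtimes H_w$, where $H_w$ is the stabilizer of the point $w$ in $T\Gamma$.
The projection $T\Gamma\to\Gamma$ maps $H_w$ isomorphically onto the stabilizer of $w+T\in W/T$, and so we have an isomorphism
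\begin{equation}\label{stab}
G_\lambda/\ker\lambda\cong\Gamma_{w+T},
\end{equation}
which is the identity on $Z$.

\begin{lem}\label{H-mon}
Let $H\le\Gamma$, and suppose that $H\cap P=P_\Sigma$ for some coordinate subspace $\Sigma$.
If $\Sigma=0$ or $\pi(H)<Y$, then $H$ is an $M$-group.
\end{lem}
\begin{proof}
Since $H$ normalizes $P_\Sigma$, the subspace $\Sigma$ is $\pi(H)$-invariant.
By Theorem \ref{module}(b), or trivially if $\Sigma=0$, it has a $\pi(H)$-submodule $\Lambda$ with $\Lambda^\perp\cap\Sigma=\Lambda$. Then
$$C=\{(v+l,v,a)\mid v\in\Sigma^\perp,\ l\in\Lambda,\ a\in\FF_p\}$$
is an abelian normal subgroup of $H$.
If $(w,w',b)\in P_\Sigma$ centralizes $C$, then $w-w'$ is orthogonal to both $\Sigma^\perp$ and $\Lambda$, so it lies in $\Lambda$. Thus $C$ is its own centralizer in $P_\Sigma$.

Let $\gamma\in\Irr(H)$, and note that $H/P_\Sigma$ is supersolvable, since it embeds in $X$.
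If $Z(P)\le\ker\gamma$, then $\gamma$ is monomial because $P_\Sigma/Z(P)$ is abelian.
Otherwise, a linear constituent $\mu$ of $\gamma_C$ is faithful on $Z(P)$, and hence $H_\mu\cap P=C$.
Then $H_\mu/C$ is supersolvable, so $\gamma_\mu$ and $\gamma$ are monomial.
\end{proof}

\begin{theorem}\label{G-mon}
The group $G$ is an $M$-group.
\end{theorem}
\begin{proof}
Let $\chi\in\Irr(G)$, and suppose first that $Z\le\ker\chi$.
The group $G/Z$ is the semidirect product of the abelian group $\Hom(W,Z)\times T$ with $\Gamma/Z$, and the character group of the former can be identified with $W\times\Irr(T)$.
Each of these characters extends to its stabilizer.
By the theorems of Clifford and Gallagher, it is therefore enough to show that the stabilizer $H$ in $\Gamma$ of any pair $(w,\tau)\in W\times\Irr(T)$ is an $M$-group.

By Lemma \ref{H-mon}, we may assume that $\pi(H)=Y$.
After conjugation, a Hall $p'$-subgroup $A$ of $H$ lies in $X$, and $\pi(A)=Y$.
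Then $A$ contains an element of the coset $x\gen{x^5,y,z}$, whose fifth power is $x^5$, and it follows that $A\gen{y,z}=X$.
Thus $X$ fixes $w$ and $\tau$.
But $X_e$ fixes no nonzero vector of $W_e$ and no nontrivial character of $T_e$.
Since $X$ is transitive on $\Omega$, the support of $(w,\tau)$ is empty, and Lemma \ref{H-mon} applies with $\Sigma=0$.

Now suppose that $Z\not\le\ker\chi$.
By \eqref{stab}, it suffices to show that $\gamma$ is monomial whenever $\gamma\in\Irr(H)$ is nontrivial on $Z$, where $H=\Gamma_{w+T}$ and $w\in W$.
The abelian group $\gen{y,z}$ is normal in $\Gamma$ and contained in $H$. Let $\mu$ be a linear character of this group lying under $\gamma$.
Then $\ker\pi=P\gen{x^5,y,z}$ fixes $\mu$, but $x$ does not, since $\mu(z)\ne1$.
Hence $H_\mu\cap P=H\cap P$ and $c\notin\pi(H_\mu)$.
By Lemma \ref{H-mon}, the character $\gamma_\mu$ is monomial, and so is $\gamma$.
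\end{proof}

In order to deal with all linear limits at once, we introduce a weaker notion. The next definition and lemma concern arbitrary groups.

\begin{defn}
Let $N\NM G$ and $\theta\in\Irr(N)$. A {\bf nilpotent pair} for $(G,N,\theta)$ is a pair $(J,\varphi)$, where $JN=G_\theta$ and $\varphi\in\Irr(J\cap N)$ is $J$-invariant, such that $\varphi^N=\theta$ and $(J\cap N)/\ker\varphi$ is nilpotent.
\end{defn}

By \eqref{frattini}, a triple with a nilpotent linear limit has a nilpotent pair.

\begin{lem}\label{pair}
Suppose that $(G,N,\theta)$ has a nilpotent pair. Let $B\le N$ be an abelian normal subgroup of $G$, and let $\lambda\in\Irr(B)$ lie under $\theta$.
Then $(G_\lambda,N_\lambda,\theta_\lambda)$ has a nilpotent pair.
\end{lem}
\begin{proof}
Let $(J,\varphi)$ be a nilpotent pair, write $I=J\cap N$, and let $\mu$ be a linear constituent of $\varphi_{I\cap B}$.
Then $J=J_\mu I$, and $(J_\mu,\varphi_\mu)$ is also a nilpotent pair, so we may assume that $\mu$ is $J$-invariant.
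The irreducible character $\varphi^{IB}$ restricts to $\varphi(1)\mu^B$ on $B$, and hence $I$ permutes the extensions of $\mu$ to $B$ transitively.
Replacing $(J,\varphi)$ by an $N$-conjugate, we may assume that $\lambda$ is one of them.
Then $J=J_\lambda I$ and $|I:I_\lambda|=|B:I\cap B|$.

Define a character $\varphi_1$ of $I_\lambda B$ by $\varphi_1(gb)=\varphi(g)\lambda(b)$ for $g\in I_\lambda$ and $b\in B$.
The character $(\varphi_1)^{IB}$ has the same degree as $\varphi^{IB}$, and its restriction to $I$ contains $\varphi$. Thus $(\varphi_1)^{IB}=\varphi^{IB}$.
It follows that $\varphi_1$ is irreducible and induces $\theta$, and since it lies over $\lambda$, it induces $\theta_\lambda$.
Put $J_1=J_\lambda B$. Then $\varphi_1$ is $J_1$-invariant, $J_1\cap N=I_\lambda B$, and $J_1N_\lambda=G_\theta\cap G_\lambda$ is the stabilizer of $\theta_\lambda$ in $G_\lambda$.
Finally, a representation affording $\varphi_1$ maps $I_\lambda$ onto a nilpotent group and $B$ into the scalars, so its image is nilpotent.
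\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G$ be the group constructed above, which is an $M$-group by Theorem \ref{G-mon}, and let
$$N=BTP\gen{x,z}.$$
Since $\gen{x,z}$ is normal of index $80$ in $X$, the subgroup $N$ is normal of index $80$ in $G$.
It is a $\{5,p\}$-group, and the series $1<BT<BTP<N$ has nilpotent factors.

The vector $f_1+T_e$ of $W_e/T_e$ is fixed by $X_e$, so $X$ fixes an element $w+T$ of $W/T$ whose support is $\Omega$.
Then $\Gamma_{w+T}=S\rtimes X$, where $S=P_V=\{(v,0,a)\}$ is extraspecial and $S/Z(S)$ is the symplectic module $V$.
Let $\lambda\in\Irr(B)$ be determined by $w$ and a nontrivial $\zeta\in\Irr(Z)$.
We use \eqref{stab} to identify $G_\lambda/\ker\lambda$ with $SX$, so that $N_\lambda/\ker\lambda=S\gen x\times Z$.
Let $\delta\in\Irr(S)$ be faithful, let $\hat\delta$ be its canonical extension to $S\gen x$, and put $\eta=\hat\delta\times\zeta$.
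Then $\eta$ has $p$-power degree and is invariant under $X_1=\gen{x,z,s}\times Q$.
Viewed as a character of $N_\lambda$, it lies over $\lambda$, and so $\theta=\eta^N$ is irreducible.

Assume that $(G,N,\theta)$ has a nilpotent linear limit.
By Lemma \ref{pair}, there is a nilpotent pair $(J,\varphi)$ for $(G_\lambda,N_\lambda,\eta)$.
Since $\ker\lambda\le\ker\eta\le\ker\varphi$, we can regard $J$ as a subgroup of $SX$.
The index of $J$ in the stabilizer of $\eta$ divides $\eta(1)$, so by Hall's theorem we may assume that $X_1\le J$.
Write $S_1=J\cap S$ and $\delta_1=\varphi_{S_1}$. By Mackey's formula, $(\delta_1)^S=\delta$.
Since $C_S(S_1)$ fixes $\delta_1$ and $\delta$ is irreducible, we have $C_S(S_1)\le S_1$.
Thus $V_1=S_1/Z(S)$ satisfies $V_1^\perp\le V_1$, and it is a $Y$-submodule of $V$ because $\pi(X_1)=Y$.

The group $S_1\gen{x,z}/\ker\varphi$ is nilpotent, so $[S_1,x]\le\ker\delta_1$.
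This kernel is normal in $S_1$ and meets $Z(S)$ trivially, and hence it is central in $S_1$.
Therefore $\Lambda=[V_1,c]=V_1\cap U$ is isotropic.
Its perpendicular space in $U$ is $V_1^\perp\cap U$, which is contained in $\Lambda$.
So $U$ is hyperbolic for $Y$, contrary to Theorem \ref{module}(a).
This proves (b). By Theorem \ref{Lou}(b), the Fitting height of $N$ cannot be less than $3$, and (a) follows.
\end{proof}

\section{Proofs of Theorem B and Corollary C}
The notation of Sections 3 and 4 is no longer in force.
Throughout this section, $G$ is an $M$-group, $N$ is a normal subgroup of odd order, and $L=F_2(N)$.
For the next three results we fix an odd prime $p$ such that $N/L$ is $p$-nilpotent, and we define
$$K=O_{p'}(F(N)),\qquad M/F(N)=O_p(L/F(N))\qquad\text{and}\qquad N_0/M=O_{p'}(N/M).$$
These subgroups are normal in $G$, and $M/K$ is a $p$-group.
Since $L/M$ is a $p'$-group, $N/M$ is $p$-nilpotent, and so $N_0$ contains every $p'$-element of $N$.

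If $\psi\in\Irr(K)$ and $x\in G_\psi$, we write $C(\psi,x)/K$ for the centralizer of $Kx$ in $G_\psi/K$.
The proof of our first lemma follows that of Proposition 3.3 of \cite{HH2026}. We include it because $G$ may have even order.

\begin{lem}\label{replace}
Let $\psi\in\Irr(K)$ be fixed by a $p'$-element $x\in N$.
Then there exists an $x$-invariant $\psi_0\in\Irr(K)$ such that $M_{\psi_0}=M_\psi$ and $\psi_0$ extends to $C(\psi_0,x)$.
\end{lem}
\begin{proof}
Write $M=K\rtimes P$. As $G=KN_G(P)$, we can replace $x$ by an element of $Kx$ and assume that $x$ normalizes $P$.
Write $\psi=\prod_q\psi_q$, where $\psi_q$ is a character of the Sylow $q$-subgroup $K_q$ of $K$, viewed as a character of $K$.
If the lemma holds for each $\psi_q$, then the product of the resulting characters has the required properties, since its stabilizer in $G$ is the intersection of the stabilizers of its factors.
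So we fix $q$ and work in $G/O_{q'}(K)$, keeping the same notation. Thus $K$ is a $q$-group.

Let $S=P_\psi$, let $u$ be the $q'$-part of $x$, and write $J=S\gen u$ and $C=C_K(J)$.
The character $\psi^{(S)}$ of $C_K(S)$ is $x$-invariant and has trivial stabilizer in $N_P(S)/S$.
We apply Lemma \ref{HH} to these two groups, and we let $\psi_0\in\Irr(K)$ be the $S$-invariant character whose Glauberman correspondent is the character so obtained.
Then $\psi_0$ is $x$-invariant, and $S$ is its own normalizer in $P_{\psi_0}$, so $P_{\psi_0}=S$.
Furthermore, $\lambda=(\psi_0)^{(J)}$ is a linear character of $C$ that is trivial on $C_K(P\gen u)$.

The group $T=C(\psi_0,x)$ normalizes $M\gen u=K\rtimes P\gen u$, and so $T=KE$, where $E=N_T(P\gen u)$.
Now $E$ normalizes $P$ and $S=P_{\psi_0}$, and it centralizes $u$ because $Ku\cap P\gen u=\{u\}$.
Hence $E$ normalizes $J$ and fixes $\lambda$.
Also, $C\cap JE\le N_K(P\gen u)=C_K(P\gen u)\le\ker\lambda$, so $\lambda$ has an extension to $CJE=N_{KJE}(J)$ that is trivial on $JE$.
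By Lemma \ref{above}, the character $\psi_0$ extends to $KJE$, and this group contains $T$.
\end{proof}

The class function $f$ in the next proof is taken from Lemma 2.3 of \cite{HH2026}.

\begin{lem}\label{test}
Let $\psi\in\Irr(K)$ and $\delta\in\Irr(M_\psi/K)$. If a $p'$-element $x\in N$ fixes $\psi$ and $\delta$, then $\delta$ is $\gen x$-monomial.
\end{lem}
\begin{proof}
The conclusion depends only on $M_\psi/K$, $\delta$ and $x$. By Lemma \ref{replace}, we may thus assume that $\psi$ extends to $T=C(\psi,x)$.
Write $X=G_\psi$ and $I=M_\psi$, let $\hat\psi$ be the canonical extension of $\psi$ to $I$, and let $\varphi=\hat\psi\delta\in\Irr(I)$.

\step{1}{There is a linear combination $f$ of the extensions of $\varphi$ to $I\gen x$ such that $f$ vanishes outside the coset $Ix$ and $f^X\neq0$.}

By assumption, $\psi$ has a $T$-invariant extension to $K\gen x$.
There is a unique extension of $\hat\psi$ to $I\gen x$ that agrees with it (see Lemma 2.11 of \cite{I2018}).
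Multiplying this by the canonical extension of $\delta$ to $I\gen x/K$, we obtain an extension $\tilde\varphi$ of $\varphi$ that is fixed by $T_\varphi$.
Let $f$ agree with $\tilde\varphi$ on $Ix$ and vanish elsewhere on $I\gen x$.
By Gallagher's theorem, $f$ is a linear combination of the extensions of $\varphi$.

We compute $[f^X,f^X]$ by Mackey's formula. An element $g\in X$ contributes zero unless it fixes both the coset $Ix$ and the character $\varphi$.
Suppose that it does. Then $Kx$ and $Kx^g$ are $p'$-elements in the same coset of the $p$-group $I/K$, so they are conjugate under $I/K$.
Hence $g\in T_\varphi I$ and $f^g=f$.
All nonzero terms are therefore positive, and $f^X\ne0$.

\step{2}{There exist a subgroup $X_1$ with $I\gen x\le X_1\le X$ and a monomial character $\sigma\in\Irr(X_1/K)$ of $p$-power degree lying over $\delta$.}

Choose $\xi\in\Irr(X)$ with $[\xi,f^X]\ne0$.
Then $\xi$ lies over $\psi$, so $\xi^G$ is irreducible and hence monomial.
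By Lemma \ref{clifford}, we have $\xi=\tau^X$, where $K\le H\le X$ and $\tau\in\Irr(H)$ has $p'$-degree. We may assume that $\tau_{H\cap I}$ is homogeneous.
Write $X_1=HI$. By Mackey's formula, we can replace $(H,\tau)$ by a conjugate and assume that the restrictions of $\tau^{X_1}$ and $f$ to $X_1\cap I\gen x$ are not orthogonal.
Then $x\in X_1$ and $\tau^{X_1}$ lies over $\varphi$.

Since $p\nmid\tau(1)$, we have $\tau_{H\cap I}=m\hat\psi_{H\cap I}\mu$ for an integer $m$ and a linear character $\mu$ of $(H\cap I)/K$.
The $p$-part of $\det\tau$ restricts to $\mu^{\tau(1)}$, and so $\mu$ extends to a linear character $\lambda$ of $H/K$.
Then $\tau\lambda^{-1}$ lies over $\hat\psi_{H\cap I}$, and by Lemma 2.11 of \cite{I2018} it extends to some $\beta\in\Irr(X_1|\hat\psi)$.
Thus $\tau^{X_1}=\beta\sigma$, where $\sigma=\lambda^{X_1}$.
It follows that $\sigma$ is irreducible, and its degree is $|I:H\cap I|$.
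As $(\tau^{X_1})_I=m\hat\psi\sigma_I$, Gallagher's theorem shows that $\sigma$ lies over $\delta$.

\medskip
To finish the proof, let $R=(X_1\cap N_0)/K$. This is a normal subgroup of $X_1/K$ that contains $Kx$, and $S=I/K$ is its normal Sylow $p$-subgroup.
Let $\sigma_1\in\Irr(R)$ lie under $\sigma$ and over $\delta$.
Then $\sigma_1$ has $p$-power degree, so it extends $\delta$, and it is monomial by Lemma \ref{dade}.
Hence $\delta$ is $A$-monomial for a Hall $p'$-subgroup $A$ of $R$ containing $Kx$, and the result follows.
\end{proof}

\begin{theorem}\label{p-mon}
If $x\in N$ is a $p'$-element, then every irreducible character of $L\gen x$ is $p$-monomial.
\end{theorem}
\begin{proof}
Let $\chi\in\Irr(L\gen x)$ lie over $\psi\in\Irr(K)$, and let $\hat\psi$ be the canonical extension of $\psi$ to $M_\psi$.
Then $\chi_\psi$ lies over $\hat\psi\delta$ for some $\delta\in\Irr(M_\psi/K)$.
Hence $\chi$ is induced from some $\xi\in\Irr(U|\hat\psi\delta)$, where $U$ is the stabilizer of $\psi$ and $\delta$ in $L\gen x$.
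Note that $U/M_\psi$ is a $p'$-group.
If $A$ is a Hall $p'$-subgroup of $U/K$, then $\delta$ is $A$-monomial by Lemmas \ref{test} and \ref{A-mon}.
So $\delta$ has an extension to $U$ of the form $\nu^U$, where $\nu$ is a linear character of a subgroup $H$.
By Theorem 6.16 of \cite{I1976}, we have $\xi=\beta\nu^U=(\beta_H\nu)^U$ for some $\beta\in\Irr(U|\hat\psi)$.
Since $\beta(1)$ divides $|U:M_\psi|\psi(1)$, it is a $p'$-number, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\theta_0\in\Irr(L)$ lie under $\theta$.
By Theorem \ref{Lou}(b), the triple $(G,L,\theta_0)$ has a nilpotent linear limit $(G_1,L_1,\theta_1)$.
Write $N_1=N\cap G_1$, so that $\theta=\xi^N$ for some $\xi\in\Irr(N_1|\theta_1)$.
We use bars for images modulo $\ker\theta_1$.
By Lemma \ref{limit}, the group $V=\overline{L_1}/Z(\overline{L_1})$ has order $\theta_1(1)^2$, and its Sylow subgroups $V_p$ are symplectic $N_1$-modules.

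We claim that each $V_p$ is hyperbolic for $N_1$.
We may assume that $V_p\ne0$. Then $p$ divides $\theta(1)$, so $N/L$ is $p$-nilpotent.
Let $x\in N_1$ be a $p'$-element, and let $\tilde\theta_1$ be an extension of $\theta_1$ to $L_1\gen x=L\gen x\cap G_1$.
This character induces irreducibly to $L\gen x$, so it is $p$-monomial by Theorem \ref{p-mon} and repeated use of Lemma \ref{clifford}.
By the same lemma, it is induced from a character $\tau$ of $p'$-degree of a subgroup $\overline H$ that contains $O_{p'}(\overline{L_1})$.
Since $\tilde\theta_1$ is irreducible on $L_1$, we have $\overline H\,\overline{L_1}=\overline{L_1}\gen{\bar x}$, and the restriction of $\tau$ to $\overline H\cap\overline{L_1}$ induces $\theta_1$.
In particular, $\overline H$ has $p$-power index, and we may assume that $\bar x\in\overline H$.
The factor of $\theta_1$ on $O_p(\overline{L_1})$ is now induced from a linear character of the $x$-invariant subgroup $\overline H\cap O_p(\overline{L_1})$, and hence $V_p$ is hyperbolic for $\gen x$.
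The claim follows by Lemma \ref{cyclic}.

Thus $\overline{N_1}$ has an abelian normal subgroup $\overline{L_2}\le\overline{L_1}$ that is its own centralizer in $\overline{L_1}$.
Let $\mu$ be a linear character of $\overline{L_2}$ lying under $\xi$, and let $\overline{N_2}$ be its stabilizer in $\overline{N_1}$.
Then $\overline{N_2}\cap\overline{L_1}=\overline{L_2}$, and so $R=\overline{N_2}/\ker\xi_\mu$ is a central extension of a section of $N/L$.
Hence $R$ is $p$-nilpotent for all $p$ in the set $\rho$ of prime divisors of $\theta(1)$.
It follows that $R$ has a normal Hall $\rho'$-subgroup with nilpotent quotient.
This subgroup is abelian, because $\xi_\mu$ is a faithful irreducible character of $R$ of $\rho$-degree.
Therefore $R$ is an $M$-group, and $\theta=(\xi_\mu)^N$ is monomial.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $S$ be a subnormal subgroup of an $M$-group $G$, where $S$ has odd order and Fitting height at most $3$.
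We use induction on $|G|$, and we may assume that $S<G$.
The normal closure $N$ of $S$ is then a proper subgroup of $G$.
Since $S$ is subnormal, it is contained in $O_{2'}(G)$ and in the third term of the ascending Fitting series of $G$, and so is $N$.
Thus $|N|$ is odd and $N/F_2(N)$ is nilpotent.
By Theorem B, the group $N$ is an $M$-group, and the result follows by the inductive hypothesis applied to $N$.
\end{proof}

\end{document}
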